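\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[top=2cm,left=2.5cm,right=3cm,bottom=2cm]{geometry}
\newcommand{\rX}{\mathrm{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hT}{\hat{T}}
\newcommand{\hV}{\hat{V}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lspan}{\operatorname{span}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Exceptional orthogonal polynomials by Darboux descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  G\'omez-Ullate, Kamran and Milson proved that an exceptional
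  orthogonal polynomial system of codimension $m\le 2$ is obtained from
  a classical system by at most $m$ Darboux transformations. We give a
  short proof that needs no classification of polynomial flags. A root
  of one determinant yields an eigenfunction with few zeros, and the
  Darboux transformation based on that eigenfunction lowers the degree
  of the determinant. The argument applies in every codimension. It
  therefore also reproves the Bochner-type theorem of Garc\'ia-Ferrero,
  G\'omez-Ullate and Milson, with an explicit bound on the number of
  steps.
\end{abstract}
\maketitle

\section{Introduction}

By Bochner's theorem \cite{Bo}, a second order operator with an
eigenpolynomial of every degree has polynomial coefficients. If finitely
many degrees may be absent, the coefficients can have poles, and new
complete orthogonal systems appear. Those with one missing degree were
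found in \cite{GKM09}, and families with any number of missing degrees
followed in \cite{OS}.

G\'omez-Ullate, Kamran and Milson \cite{GKM} conjectured that a system
with $m$ missing degrees lies at most $m$ Darboux transformations away
from a classical one, and proved this for $m\le2$. They list the
invariant flags of codimension two, compute the operators preserving
each flag, and find intertwiners case by case. Garc\'ia-Ferrero,
G\'omez-Ullate and Milson \cite{GGM} later treated all $m$, without a
bound on the number of steps. Extending a method of Oblomkov \cite{Ob},
they derive a canonical form for the operator, establish trivial
monodromy, construct a higher order intertwiner, and factor it. Berest
and Chalykh \cite{BC} give a general algebraic construction of such
intertwiners. We shall instead find the first order factors directly,
one at a time.

We use the definitions of \cite{GKM}, and write $D=d/dz$.

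\begin{definition}\label{def:OPS}
  Real polynomials $y_1,y_2,\dots$ of strictly increasing degrees form
  an \emph{$\rX_m$ orthogonal polynomial system} ($\rX_m$-OPS) if
  exactly $m$ non-negative integers are missing from their degrees and
  the following hold.
  \begin{itemize}
  \item[(i)] $T[y_i]=\lambda_iy_i$, with distinct $\lambda_i$, for a
    second order operator $T=pD^2+qD+r$ with real rational coefficients.
  \item[(ii)] On some open interval $I$ the weight
    $W=p^{-1}\exp\int (q/p)\,dz$ is positive and has finite moments,
    and $pW\to0$ at the ends of $I$.
  \item[(iii)] The span of the $y_i$ is dense in $\mathrm{L}^2(I,W\,dz)$.
  \end{itemize}
\end{definition}

A \emph{polynomial flag} is a chain $U_1\subset U_2\subset\cdots$ of
polynomial spaces with $\dim U_j=j$ and strictly increasing maximal
degrees. Suppose that $T=BA+\mu$, where $A,B$ are first order operators
with rational coefficients and $\mu$ is a constant. The passage from $T$
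to $\hT=AB+\mu$ is an \emph{algebraic Darboux transformation} if each of
$T,\hT$ preserves a polynomial flag. We call an operator
\emph{classical} if, up to a real affine change of variable, a constant
factor and an additive constant, it is one of the Hermite, Laguerre and
Jacobi operators
\begin{equation}\label{eq:classical}
  D^2-2zD,\qquad zD^2+(\alpha+1-z)D,\qquad
  z(1-z)D^2+\big(\alpha+1-(\alpha+\beta+2)z\big)D,
\end{equation}
with $\alpha,\beta\in\Rset$. Our goal is Theorem 1.1 of \cite{GKM}, in
the following explicit form.

\begin{thm}\label{thm:main}
  Let $\{y_i\}$ be an $\rX_m$-OPS with operator $T$, and let $m\le2$.
  There is a sequence of $k\le m$ real algebraic Darboux transformations
  \begin{equation}\label{eq:chain}
    T_0=T,\qquad T_{j-1}=B_jA_j+\mu_j,\qquad T_j=A_jB_j+\mu_j,
    \qquad j=1,\dots,k,
  \end{equation}
  such that $T_k$ is classical. With at most $k$ exceptions, each $y_i$
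  is the image under $B_1\cdots B_k$ of an eigenpolynomial of $T_k$.
\end{thm}

The same proof gives a result in arbitrary codimension.

\begin{thm}\label{thm:general}
  For every $m$, the conclusion of Theorem \ref{thm:main} holds with
  $k\le m(m+1)/2$ in place of $k\le m$. It holds with $k\le m$ if the
  $y_i$ have no common zero and all poles of $W$ away from the zeros of
  $p$ are double.
\end{thm}

\begin{remark}
  The parameters in \eqref{eq:classical} are not required to exceed
  $-1$. The same is true in \cite[Theorem 4.2 and \S6.3.1]{GKM}, and it
  is unavoidable: with that requirement the theorem is false for $m=1$
  (Example \ref{ex:negative}). For $m\le 2$ we show in Proposition
  \ref{prop:positive} that the requirement can be met outside one
  explicit Jacobi range.
\end{remark}

The proof has three steps. In Section \ref{sec:prelim} we see that the
poles of $T$ impose at most $m$ linear conditions on the $y_i$. In
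Section \ref{sec:eigen} we impose these conditions on $e^{sz}f$ or
$z^sf$, where $f$ is a polynomial with as many coefficients as there are
conditions. The determinant of this square system is a polynomial in
$s$, of degree $n$ say, and one of its roots gives an eigenfunction. In
Section \ref{sec:fact} we show that the resulting Darboux transformation
lowers $n$. For $m\le2$ one has $n\le m$ except in a single
configuration, where a short power series calculation saves the extra
step. Section \ref{sec:param}, on the parameters, is not needed for the
theorems.

Several ingredients have earlier sources. Lemma \ref{lem:local} is
essentially \cite[Lemma 3.1]{GKM}, and the calculation in Proposition
\ref{prop:quadruple} is a reduced form of the one in
\cite[Lemma 3.4]{GKM}; both are proved here in full. The factorization
formulas are standard. Descent by Darboux transformations was used by
Duistermaat and Gr\"unbaum \cite{DG} for rational potentials that decay
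at infinity, and recently by Grigorev and Mukhin \cite{GM} for a class
of Fuchsian operators. The determinant is a tau function of the kind
that Wilson \cite{Wi} attaches to finitely many conditions on
polynomials. Our contribution is to use its roots to drive the descent.

\section{Preliminaries and definitions}\label{sec:prelim}

\subsection{Admissible operators}
Let $\cP=\Cset[z]$. The degree of a rational function is the degree of
its numerator minus that of its denominator. For a non-zero operator
$L=\sum a_jD^j$ with rational coefficients put
$d(L)=\max_j(\deg a_j-j)$. Then $\deg L[y]=\deg y+d(L)$ for all rational
$y$ of sufficiently large degree, and consequently
$d(L_1L_2)=d(L_1)+d(L_2)$.

Given $\zeta\in\Cset$, we write $t=z-\zeta$ and $\cO=\Cset[[t]]$. A
\emph{unit} is a series of order $0$. For $T=pD^2+qD+r$, set
\[
  V_\zeta=\{y\in\cO: T^j[y]\in\cO\text{ for all }j\ge1\}.
\]
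This is the largest $T$-invariant subspace of $\cO$. It is closed in the
$t$-adic topology, and equals $\cO$ unless $\zeta$ is a pole of $T$,
that is, of $p$, $q$ or $r$.

\begin{definition}
  A second order operator $T$ with real rational coefficients is
  \emph{admissible} if $d(T)\le0$ and every $V_\zeta$ contains a unit
  and series of all sufficiently large orders.
\end{definition}

\begin{lem}\label{lem:local}
  Let $\zeta$ be a pole of an admissible operator $T$. Then $p$ is
  regular and non-zero at $\zeta$, and there is an integer
  $\nu=\nu_\zeta\ge1$ such that
  \begin{equation}\label{eq:local}
    q=-2\nu p(\zeta)\,t^{-1}+O(1),\qquad r=O(t^{-1}).
  \end{equation}
  The orders that do not occur in $V_\zeta$ are $1,3,\dots,2\nu-1$.
  Moreover, $V_\zeta$ is the common kernel of $\nu$ linear forms
  \begin{equation}\label{eq:forms}
    \ell_{\zeta,i}\Big(\sum c_jt^j\Big)=c_{2i+1}
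    +(\text{a linear combination of }c_0,\dots,c_{2i}),
    \qquad 0\le i<\nu.
  \end{equation}
\end{lem}
\begin{proof}
  If $p$ and $q$ were regular, applying $T$ to a unit of $V_\zeta$ would
  show that $r$ is regular too. So $p$ or $q$ has a pole, and
  \[
    T[t^j]=\chi(j)\,t^{j-h}+O(t^{j-h+1})
  \]
  with $h\ge2$ and $\chi$ a non-zero polynomial of degree at most $2$.
  Let $J$ be the set of orders occurring in $V_\zeta$. If $j\in J$ and
  $\chi(j)\ne0$, then $j-h\in J$. Hence the least element of $J$ in each
  residue class modulo $h$ is a root of $\chi$. It follows that $h=2$
  and $\chi(j)=p(\zeta)\,j(j-2\nu-1)$ with $p(\zeta)\neq0$, where
  $2\nu+1$ is the least odd element of $J$. This gives \eqref{eq:local},
  and $\nu\ge1$ because $q$ must have a pole. Descending in steps of $2$
  from the large elements of $J$, we find that only $1,3,\dots,2\nu-1$
  are missing.

  Since the order $2i+1$ is missing, $c_{2i+1}$ is a linear function of
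  $c_0,\dots,c_{2i}$ on $V_\zeta$. This defines the forms
  \eqref{eq:forms}. Their common kernel contains the closed space
  $V_\zeta$ and has the same orders, so the two coincide.
\end{proof}

In particular, $p$ is a polynomial of degree at most $2$, and $W$ has a
pole of order $2\nu_\zeta$ at each pole $\zeta$ of $T$. We put
$\nu_\zeta=0$ at all other points and define
\begin{equation}\label{eq:mn}
  m(T)=\sum_\zeta\nu_\zeta,\qquad
  n(T)=\sum_\zeta\frac{\nu_\zeta(\nu_\zeta+1)}2 .
\end{equation}
The largest $T$-invariant subspace of $\cP$ is
$\cU(T)=\{y\in\cP: y\in V_\zeta\text{ for all }\zeta\}$. By Hermite
interpolation the forms \eqref{eq:forms} are independent on $\cP$, so
$\cU(T)$ has codimension $m(T)$. Since $T$ is real and does not raise
degrees, the real elements of $\cU(T)$, filtered by degree, give an
invariant polynomial flag.

\subsection{Polynomial Sturm-Liouville problems}
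We say that an admissible operator is in \emph{normal form} if one of
the following holds, with $O(1)$ referring to $z\to\infty$:
\begin{equation}\label{eq:normal}
  p=1,\ \ q=-2z+O(1);\qquad\quad p=z,\ \ q=-z+O(1);\qquad\quad p=z(1-z).
\end{equation}
Such an operator is classical if it has no poles, that is, if $n(T)=0$.

\begin{lem}\label{lem:normal}
  Let $T$ be the operator of an $\rX_m$-OPS whose members have no common
  zero. Then $T$ is admissible and $m(T)\le m$. After a real affine
  change of variable and a rescaling, $T$ is in normal form, with
  $I=\Rset$, $(0,\infty)$ or $(0,1)$ respectively. If $T$ has exactly
  one pole $\zeta$, then $\zeta$ is real and $p'(\zeta)\ne0$.
\end{lem}
\begin{proof}
  The eigenvalue equations give $d(T)\le0$. The span of the $y_i$ is
  invariant, so it lies in every $V_\zeta$, and it contains a unit at
  $\zeta$. It has codimension $m$ in $\cP$, and the monomials $t^j$
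  whose orders do not occur in it are independent modulo it. So at most
  $m$ orders are missing. Thus $T$ is admissible, and $m(T)\le m$
  because $\cU(T)$ contains the $y_i$.

  Near a point $\zeta$ with $p(\zeta)\neq0$, both $W$ and $pW$ behave
  like non-zero multiples of $t^{-2\nu_\zeta}$. Hence $I$ contains no
  pole of $T$, and each finite end of $I$ is a zero of $p$. If
  $\deg p=2$, then $W$ behaves like a power at infinity. The finiteness
  of the moments forces $I$ to be bounded, which gives the third normal
  form. If $\deg p\le1$, write $q=q_1z+O(1)$. Then
  $\lambda_i=q_1\deg y_i+r(\infty)$, so $q_1\ne0$. For $\deg p=1$ this
  gives the second form, and integrability gives $I=(0,\infty)$. For
  constant $p$ we have $I=\Rset$ and integrability requires $q_1/p<0$,
  which gives the first form.

  Finally, a unique pole is real by conjugation and lies outside $I$,
  whereas in all three cases the real zeros of $p'$ lie in $I$.
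\end{proof}

\section{Eigenfunctions with few zeros}\label{sec:eigen}

In this section $T$ is admissible, in normal form, and has at least one
pole. Put
\[
  e_s=e^{sz}\quad\text{if }\deg p\le1,\qquad\qquad
  e_s=z^s\quad\text{if }\deg p=2.
\]
The following proposition is the key to both theorems.

\begin{prop}\label{prop:seed}
  The operator $T$ has an eigenfunction $e_sf$, where $s$ is real and
  $f$ is a non-zero real polynomial with $\deg f<m(T)$.
\end{prop}

At a pole $\zeta$ we have $p(\zeta)\ne0$, so $e_s$ defines a unit of
$\cO$, which we scale to have constant term $1$. The equations
\begin{equation}\label{eq:system}
  \ell_{\zeta,i}(e_sf)=0\quad\text{for all poles $\zeta$ and }
  0\le i<\nu_\zeta,\qquad\qquad \deg f<m(T),
\end{equation}
form a square linear system for $f$. Let $\Delta(s)$ be its determinant.

\begin{lem}\label{lem:det}
  $\Delta$ is a polynomial of degree exactly $n(T)$.
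\end{lem}
\begin{proof}
  The coefficient of $t^j$ in $e_s$ is a polynomial in $s$ with leading
  term $(\kappa s)^j/j!$, where $\kappa=1$ or $1/\zeta$. Hence, if
  $f=t^l+O(t^{l+1})$, then $\ell_{\zeta,i}(e_sf)$ is a polynomial with
  leading term $(\kappa s)^{2i+1-l}/(2i+1-l)!$, and is zero when
  $l>2i+1$.

  Put $\delta=\prod_\zeta(z-\zeta)^{\nu_\zeta}$ and use the basis
  $\delta/(z-\xi)^j$ of the polynomials of degree less than $m(T)$,
  where $\xi$ is a pole and $1\le j\le\nu_\xi$. The order of this
  polynomial at $\zeta$ is $\nu_\zeta-j$ if $\xi=\zeta$, and $\nu_\zeta$
  otherwise. Divide row $(\zeta,i)$ by $s^{2i+1-\nu_\zeta}$ and column
  $(\xi,j)$ by $s^j$. This divides $\Delta$ by $s^{n(T)}$. As
  $s\to\infty$, the matrix tends to a block diagonal one. Up to non-zero
  row and column factors, the block at $\zeta$ is
  \[
    \big(x_i(x_i-1)\cdots(x_i-l+1)\big)_{0\le i,l<\nu_\zeta},
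    \qquad x_i=2i+1,
  \]
  whose determinant is a non-zero Vandermonde determinant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:seed}]
  Let $s$ be a root of $\Delta$ with least real part, and let $f\ne0$
  solve \eqref{eq:system}. Write $T_s=e_s^{-1}Te_s$.

  Suppose first that $\deg p\le1$. The space $\cU_s$ of all polynomials
  $g$ with $e_sg\in V_\zeta$ for every $\zeta$ is invariant under $T_s$
  and contains $f$. It has codimension $m(T)$, again by interpolation.
  Now
  \[
    T_s=T+2spD+(s^2p+sq),\qquad s^2p+sq=\gamma z+O(1),
  \]
  where $\gamma=-2s$ or $s^2-s$. If $\gamma\ne0$, then $T_s$ raises
  every degree by exactly one. So $\cU_s$ contains polynomials of all
  degrees $\ge\deg f$, and its codimension is at most $\deg f<m(T)$.
  This is a contradiction. Hence $\gamma=0$, $s$ is real, and $T_s$ does
  not raise degrees. A non-zero element of $\cU_s$ of least degree is
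  unique up to a scalar, and is therefore an eigenfunction of $T_s$. We
  take it as $f$.

  Suppose next that $p=z(1-z)$. The rational function
  \[
    F=zT_s[f]=zT[f]+2spf'+s(s-1)(1-z)f+sqf
  \]
  is regular at the poles of $T$, because $T[z^sf]\in V_\zeta$ there. So
  $F$ is a polynomial, of degree at most $\deg f+1$. Choose $\mu$ so
  that $\deg(F-\mu zf)\le\deg f$. Since
  \[
    z^{s-1}(F-\mu zf)=(T-\mu)[z^sf]\in V_\zeta
  \]
  at every pole, $F-\mu zf$ solves \eqref{eq:system} with $s-1$ in place
  of $s$. But $\Delta(s-1)\neq0$, so $F=\mu zf$ and $z^sf$ is an
  eigenfunction. Moving a power of $z$ from $f$ into $z^s$, we may
  assume that $f(0)\ne0$. Then $F(0)=0$ reads $s(s-1+q(0))=0$, so $s$ is
  real.

  In both cases $T_s$ is real and does not raise degrees. Comparing
  leading coefficients shows that the eigenvalue is real, so we may make
  $f$ monic and replace it by its real part.
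\end{proof}

By \eqref{eq:mn}, the only configuration with $m(T)\le2$ and
$n(T)>m(T)$ is a single pole with $\nu=2$. There we need an
eigenfunction with no zeros at all away from those of $p$.

\begin{prop}\label{prop:quadruple}
  Suppose that $T$ has a single pole $\zeta$, with $\nu_\zeta=2$ and
  $p'(\zeta)\ne0$. Then $T$ has an eigenfunction $\phi$ with
  $\phi'/\phi=g/p$ for a real polynomial $g$.
\end{prop}
\begin{proof}
  Rescale $T$ so that $p=1-2at+ct^2$, with $a\ne0$. By
  \eqref{eq:local}, $q+4/t$ is a polynomial of degree at most $1$.
  Define $g$, also of degree at most $1$, by
  \begin{equation}\label{eq:gauge}
    q+2g=-4t^{-1}+5a+(3a^2-4c)t,
  \end{equation}
  and let $\phi=\exp\int(g/p)\,dz$. Then
  \[
    S=\phi^{-1}T\phi=pD^2+(q+2g)D+\rho,\qquad
    p\rho=pg'-p'g+g^2+qg+pr,
  \]
  and $p\rho$ is a linear combination of $t^{-1},1,t,t^2$. We must show
  that $\rho$ is constant. Subtracting a constant from $T$, we assume
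  that $\rho=\rho_{-1}t^{-1}+\rho_1t+O(t^2)$. By Lemma \ref{lem:local},
  $S$ preserves a space of the form
  \[
    V=\phi^{-1}V_\zeta=\lspan\{1+ut+vt^3,\ t^2+ht^3\}+t^4\cO .
  \]
  Regularity of $S[1+ut+vt^3]$ gives $\rho_{-1}=4u$. Next,
  \[
    S[t^4]=-4t^2+4(u-a)t^3+O(t^4),\qquad
    S[t^2+ht^3]=-6+(6a-6h+4u)t+O(t^2).
  \]
  Since both lie in $V$, we get $h=a-u$ and then $10u=-6u$. Thus $u=0$
  and $h=a$. Now
  \begin{align*}
    S[t^2+at^3]&=-6+(9a^2-6c)(t^2+at^3)+\rho_1t^3+O(t^4),\\
    S[1+vt^3]&=(\rho_1-6v)t+O(t^2),
  \end{align*}
  so $\rho_1=-6v$ and $\rho_1=6v$. Hence $v=\rho_1=0$. It follows that
  $1\in V$ and that $p\rho=\rho_2t^2$ for a constant $\rho_2$. Therefore
  \[
    S[1]=\rho=\rho_2(t^2+2at^3)+O(t^4)
  \]
  lies in $V$. As $h=a\ne0$, this forces $\rho_2=0$.
\end{proof}

\section{Factorization of exceptional operators}\label{sec:fact}

We now compute the effect of one Darboux transformation on $n(T)$.

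\begin{prop}\label{prop:step}
  Let $T$ be admissible and in normal form, and let $T[\phi]=\mu\phi$,
  where $w=\phi'/\phi$ is a real rational function whose finite poles
  are simple. Let $N$ be the number of zeros of $\phi$ away from the
  zeros of $p$, counted with multiplicity. There is a real factorization
  $T=BA+\mu$ such that $\hT=AB+\mu$ is admissible and in normal form,
  $A[\cU(T)]\subset\cU(\hT)$, $B[\cU(\hT)]\subset\cU(T)$, and
  \begin{equation}\label{eq:count}
    n(\hT)=n(T)-m(T)+N .
  \end{equation}
\end{prop}
\begin{proof}
  Let $k_\zeta$ be the residue of $w$ at $\zeta$, so that $\phi$ is
  $t^{k_\zeta}$ times a unit. Put
  \[
    b=\prod_{k_\zeta\ne0}(z-\zeta)\prod_{k_\zeta=0,\ \nu_\zeta>0}(z-\zeta)^{-1},
    \qquad A=b\,(D-w),\qquad B=(pD+q+pw)\,b^{-1}.
  \]
  These are real. The Riccati equation $p(w'+w^2)+qw+r=\mu$ gives
  $T=BA+\mu$. The partner $\hT$ has leading coefficient $p$ and first
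  order coefficient
  \begin{equation}\label{eq:qhat}
    \hat q=q+p'-2p\,b'/b .
  \end{equation}
  So \eqref{eq:normal} is preserved. Also $d(AB)=d(BA)\le0$, whence
  $d(\hT)\le0$.

  We claim that $A[V_\zeta]$ lies in $\cO$ and contains a unit and
  series of all large orders. There are three cases.
  \begin{itemize}
  \item If $k_\zeta\ne0$, then $A$ has regular coefficients and
    preserves every order other than $k_\zeta$.
  \item If $k_\zeta=\nu_\zeta=0$, then $V_\zeta=\cO$, and $A$ has
    regular coefficients and lowers every positive order by $1$.
  \item If $k_\zeta=0$ and $\nu_\zeta>0$, then $\phi$ is a unit of
    $V_\zeta$. Every element of $V_\zeta$ is a multiple of $\phi$ plus a
    series of order at least $2$, and the order $2$ occurs. The operator
    $A$ annihilates $\phi$ and lowers every order $j\ge2$ by $2$.
  \end{itemize}
  This proves the claim. Write $\hV_\zeta,\hat\nu_\zeta$ for the data of
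  $\hT$. Since $\hT A=AT$, the claim gives $A[V_\zeta]\subset\hV_\zeta$,
  and $\hT$ is admissible.

  By Lemma \ref{lem:local}, $\nu_\zeta=\hat\nu_\zeta=0$ at the zeros of
  $p$. At any other point, \eqref{eq:local} and \eqref{eq:qhat} give
  $\hat\nu_\zeta=\nu_\zeta+\ord_\zeta b$, and the indicial equation
  gives $k_\zeta\in\{0,2\nu_\zeta+1\}$. In each of the three cases,
  therefore,
  \[
    \tfrac12\hat\nu_\zeta(\hat\nu_\zeta+1)-\tfrac12\nu_\zeta(\nu_\zeta+1)
    =k_\zeta-\nu_\zeta .
  \]
  Summing over these points gives \eqref{eq:count}.

  It remains to treat $B$. Take a unit $u\in A[V_\zeta]$, so that
  $B[u]\in\cO$. Any element of $\hV_\zeta$ can be written as $gu$ with
  $g\in\cO$, and $B[gu]=gB[u]+(p/b)g'u$. If $p/b$ has a pole at $\zeta$,
  then the pole is simple and $\hat\nu_\zeta\ge1$. In that case
  $gu-g(\zeta)u$ cannot have order $1$, so $g'(\zeta)=0$. Thus
  $B[\hV_\zeta]\subset\cO$, and $TB=B\hT$ gives
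  $B[\hV_\zeta]\subset V_\zeta$. The two inclusions for $\cU$ follow
  from the local ones.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
  Assume first that the $y_i$ have no common zero, and normalize $T$ by
  Lemma \ref{lem:normal}. As long as there is a pole, Proposition
  \ref{prop:seed} supplies an eigenfunction with $N<m(T)$, and
  Proposition \ref{prop:step} lowers $n(T)$. So we reach a classical
  operator after $k\le n(T)$ steps. All the operators on the way are
  admissible, and hence preserve polynomial flags.

  We have $n(T)\le m(m+1)/2$, and $n(T)=m(T)\le m$ if no $\nu_\zeta$
  exceeds $1$. For $m\le2$ the only other possibility is a single pole
  with $\nu_\zeta=m=2$. In that case we take the first eigenfunction
  from Proposition \ref{prop:quadruple}, which applies by Lemma
  \ref{lem:normal}. It has $N=0$, so $n(\hT)=3-2=1$, and one more step
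  suffices.

  The functions $\pi_i=A_k\cdots A_1[y_i]$ are polynomials, and by
  \eqref{eq:chain}
  \[
    T_k[\pi_i]=\lambda_i\pi_i,\qquad
    B_1\cdots B_k[\pi_i]=(\lambda_i-\mu_1)\cdots(\lambda_i-\mu_k)\,y_i .
  \]
  The last factor in front of $y_i$ vanishes for at most $k$ indices.
  This proves both theorems in the present case.

  Finally, suppose that the $y_i$ have a non-constant greatest common
  divisor $\sigma$, so that $m\ge\deg\sigma\ge1$. We apply the above to
  the polynomials $y_i/\sigma$, which miss $m-\deg\sigma$ degrees, and
  to $\sigma^{-1}T\sigma$. This is legitimate because the new weight
  $\sigma^2W$ retains the two properties used in Lemma \ref{lem:normal}:
  its moments are finite, and $p\sigma^2W\to0$ at finite ends of $I$. If
  the resulting chain is empty, we use instead the single step
  $A_1=D$, which takes a classical operator $(pD+q)D+r$ to the classical
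  operator $D(pD+q)+r$. Replacing $A_1,B_1$ by $A_1\sigma^{-1}$ and
  $\sigma B_1$ now gives the required chain for $T$.
\end{proof}

\section{The parameters of the classical family}\label{sec:param}

At a zero $x$ of $p$, the weight behaves like $|z-x|^{\alpha_x}$, where
$\alpha_x=q(x)/p'(x)-1$, and the exponents of $T$ are $0$ and
$-\alpha_x$. We call the $\alpha_x$ the \emph{parameters} of $T$. For
the operators \eqref{eq:classical} they are $\alpha$ and $\beta$, and
the classical weight has finite moments when they exceed $-1$. By
\eqref{eq:qhat}, the step of Proposition \ref{prop:step} raises
$\alpha_x$ by $1$ if $k_x=0$, and lowers it by $1$ if
$k_x=-\alpha_x\ne0$. The step $A=D$ raises every parameter of a
classical operator, so additional steps always lead to parameters
greater than $-1$. Usually no additional step is needed.

\begin{prop}\label{prop:positive}
  In Theorem \ref{thm:main}, suppose that the $y_i$ have no common zero.
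  The chain can be chosen so that the parameters of $T_k$ exceed $-1$,
  except possibly when $T$ is of Jacobi type, has a single pole, and has
  two negative parameters.
\end{prop}
\begin{proof}
  The parameters of $T$ exceed $-1$, by integrability of $W$. In the
  Jacobi case, call the branch point of $e_s$ the base point. By the
  symmetry $z\mapsto1-z$, it may be either end of $I$. A step taken from
  Proposition \ref{prop:seed} raises $\alpha_x$ whenever $x$ is not the
  base point and $f(x)\ne0$. The latter holds if $\alpha_x>-1$, by the
  exponents, and also if $m(T)=1$, since $f$ is then constant. This
  settles $m(T)\le1$, provided that in the Jacobi case we choose a base
  point with $\alpha_x\ge0$.

  Let $m(T)=2$. The first step lowers no parameter by more than $1$, and
  leaves $m(\hT)\le1$. The second step, taken to be $A=D$ if no pole is
  left, raises every parameter other than that at its base point. This
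  settles the Hermite and Laguerre cases. In the Jacobi case it is
  enough that the first step raise one parameter, for we can place the
  second base point there. With two poles the first step does so. With
  one pole, suppose that it lowers both parameters $\alpha,\beta$. Then
  the operator $S$ of Proposition \ref{prop:quadruple} has parameters
  $-\alpha,-\beta$. Evaluating \eqref{eq:gauge} at the zeros of $p$
  gives
  \[
    -\alpha=(3\theta-1)/4,\qquad -\beta=(3\theta^{-1}-1)/4,
  \]
  where $\theta>0$ is the ratio of the distances from $\zeta$ to the two
  ends of $I$. Now $\alpha,\beta>-1$ gives $3/5<\theta<5/3$, and hence
  $\alpha,\beta<0$.
\end{proof}

\begin{example}\label{ex:negative}
  The exception cannot be dropped. Let $-1<\alpha,\beta<0$ with
  $\alpha\ne\beta$, and put $\zeta=(\beta+\alpha)/(\beta-\alpha)$. By
  \cite[\S2]{GKM09}, there is an $\rX_1$-OPS on $(-1,1)$ with $p=z^2-1$
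  and weight $(1-z)^\alpha(1+z)^\beta/(z-\zeta)^2$, whose span is
  \[
    \cU=\{y\in\cP: 2y'(\zeta)=(\alpha-\beta)y(\zeta)\}.
  \]
  Suppose that one step, with $A=b(D-w)$, led to a Jacobi operator
  $\hT$ with parameters greater than $-1$. By \eqref{eq:qhat} these
  parameters are $\alpha+1-2\ord_1b$ and $\beta+1-2\ord_{-1}b$. They are
  not integers, so the rational eigenfunctions of $\hT$ are polynomials,
  and $A[\cU]\subset\cP$. Away from $\zeta$, the value and derivative of
  an element of $\cU$ are arbitrary, so $b$ and $bw$ are regular there.
  The inequalities on the parameters now force $b(\pm1)\ne0$, and
  \eqref{eq:qhat} shows that $b$ is a constant multiple of
  $1/(z-\zeta)$. Then $A[\cU]\subset\cP$ implies that $w$ is a
  polynomial with $w(\zeta)=(\alpha-\beta)/2\ne0$. This contradicts the
  Riccati equation, in which $pw^2$ would be the only term of highest
  degree.
\end{example}

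\section{Summary and outlook}

The passage from an exceptional operator to a classical one is governed
by the integer $n(T)=\deg\Delta$. Whenever it is positive, a root of
$\Delta$ provides a Darboux transformation that lowers it. This gives
the theorem of \cite{GKM} without a list of flags, and the Darboux
connection of \cite{GGM} without a higher order intertwiner. It also
gives the bound $k\le m$ conjectured in \cite{GKM} in every codimension,
provided that the polynomials have no common zero and the weight has
only double poles away from the zeros of $p$. We have not proved that
bound when $m\ge3$ and poles of higher order are present. There our
argument gives $k\le n(T)$, and an improvement along these lines would
need a counterpart of Proposition \ref{prop:quadruple} for several poles
of arbitrary order.

\end{document}
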